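# Energy equality for the Abels–Garcke–Grün model by time shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the energy equality criterion of Garcke, Lv and Wu for two-phase flows with unmatched densities. It consists of one summation by parts in time and one convexity inequality. It removes their hypothesis on $\partial_t v$. It also extends to variable mobility, to a variable gradient energy coefficient and, for constant coefficients, to Lions' condition $v\in L^4_tL^4_x$. A separate section gives a short proof of their second theorem, on Lyapunov stability.

## 1. Setting and results

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. The model of Abels, Garcke and Grün [3] is

$$
\begin{aligned}
&\partial_t(\rho v)+\operatorname{div}(v\otimes f)-\operatorname{div}(2\nu\,\mathbb Dv)+\nabla p=-\operatorname{div}(a\nabla\varphi\otimes\nabla\varphi),\qquad \operatorname{div}v=0,\\
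&\partial_t\varphi+\operatorname{div}j=0,\qquad \mu=-\operatorname{div}(a\nabla\varphi)+\tfrac12a'|\nabla\varphi|^2+\Psi'(\varphi),
\end{aligned}\tag{1}
$$

with $v=0$ and $\partial_n\varphi=\partial_n\mu=0$ on $\partial\Omega$. The fluxes are

$$j=\varphi v-b\nabla\mu,\qquad f=\rho v-\rho'b\nabla\mu .$$

The coefficients are positive functions of $\varphi\in[-1,1]$: $\rho$ and $\nu$ are affine, $a$ is $C^1$, and $b$ is continuous. The potential is

$$\Psi(s)=\Psi_0(s)-\tfrac{\Theta_0}2s^2,\qquad \Psi_0(s)=\tfrac\Theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big],\qquad 0<\Theta<\Theta_0 .$$

The kinetic energy, free energy and dissipation are

$$K=\int_\Omega\frac\rho2|v|^2,\qquad E=\int_\Omega\Big(\frac a2|\nabla\varphi|^2+\Psi(\varphi)\Big),\qquad \mathcal D=\int_\Omega\big(2\nu|\mathbb Dv|^2+b|\nabla\mu|^2\big),$$

and $\mathcal E=K+E$. We write $(\cdot,\cdot)$ for the integral pairing on $\Omega$, $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and $L^pX=L^p(0,T;X)$. The spaces $H$ and $V$ are the closures of $C^\infty_{0,\sigma}(\Omega)$ in $L^2$ and $H^1$.

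**Weak solutions.** A weak solution satisfies, for every $T>0$,

$$v\in C_w([0,T];H)\cap L^2V,\quad \varphi\in C_w([0,T];H^1)\cap L^2H^2,\quad \mu\in L^2H^1,\quad \Psi_0'(\varphi)\in L^2L^2 .$$

The conditions $|\varphi|<1$ and $\partial_n\varphi=0$ and the formula for $\mu$ hold almost everywhere. With $S=v\otimes f-2\nu\,\mathbb Dv$, the equations

$$\frac d{dt}(\varphi,\xi)=(j,\nabla\xi),\qquad \frac d{dt}(\rho v,w)=(S,\nabla w)-(\varphi\nabla\mu,w)\tag{2}$$

hold in distributions for all $\xi\in C^1(\overline\Omega)$ and $w\in C^\infty_{0,\sigma}(\Omega)$. Here $(v\otimes f):\nabla w=v\cdot(f\cdot\nabla)w$.

Up to integration by parts in space, (2) is the formulation of [1, 8], and the solutions considered there belong to this class. As usual, the weakly continuous representatives define the initial values and $\mathcal E(t)$ for every $t$.

### Previous results

For the Navier–Stokes equations, the classical energy equality criteria are due to Lions, Prodi, Serrin and Shinbrot; see [7]. For matched densities on the torus, see [9] and its references.

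For (1), the best result I know is [8, Theorem 2.1]. It assumes that $a$ and $b$ are constant, that condition (3) below holds, and that $\partial_tv\in L^{q'}L^{r_*}$ for an exponent $r_*=r_*(r)\ge1$. Its proof uses the regularity theory of [2], a reconstruction of the pressure, mollifiers in boundary charts, commutator estimates, Hardy's inequality and three successive limits.

Related proofs for variable-density fluids also mollify in space and cut off near the boundary [5, 11]. The incompressible result in [11] assumes $p\in L^2L^2$. In [5], as here, $\partial_t\rho$ is used only as a distribution.

### What is new

**Theorem 1.** *Let $2\le q,r\le\infty$. Suppose that a weak solution satisfies, for every $T>0$,*

$$\nabla v\in L^qL^r,\qquad v\in L^{\hat q}L^{\hat r},\qquad\text{where}\quad \frac1q+\frac1{\hat q}=\frac1r+\frac1{\hat r}=\frac12. \tag{3}$$

*Then*

$$\mathcal E(T)+\int_0^T\mathcal D\,dt=\mathcal E(0)\qquad\text{for every }T\ge0. \tag{4}$$

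Section 2 proves this for constant $a$, and so **Section 2 alone is a complete proof of [8, Theorem 2.1]**. It uses none of the tools listed above, no energy inequality and no hypothesis on $\partial_tv$. Apart from elementary facts about Sobolev and Lebesgue spaces, it needs one classical result: for $1<r<\infty$, $C^\infty_{0,\sigma}(\Omega)$ is dense in $\{w\in W_0^{1,r}:\operatorname{div}w=0\}$ [13, Chapter II].

Section 3 adds the estimate needed for variable $a$. The case of variable $a$ or $b$ is stated as open in [8, Remark 2.2]. Section 4 obtains Lions' criterion, which answers the question about Serrin-type conditions in [8, Remark 2.3]. Section 5 reproves the stability theorem [8, Theorem 2.2].

Our two steps adapt classical ideas: symmetric averaging in time for the Navier–Stokes equations [7], and the subgradient proof of the chain rule for convex functionals [4, Lemme 3.3].

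## 2. Proof of Theorem 1 for constant $a$

Fix $T>0$ and put $m=\rho v$. By Rellich's theorem, $\varphi\in C([0,T];L^2)$. Since $\rho$ is bounded, $m$ is weakly continuous in $L^2$. Also $j,f\in L^2L^2$. Hence (2) gives, for **all** $s,t\in[0,T]$,

$$(\varphi(t)-\varphi(s),\xi)=\int_s^t(j,\nabla\xi),\qquad (\rho(t)-\rho(s),\xi)=\int_s^t(f,\nabla\xi)\qquad(\xi\in H^1),\tag{5}$$

$$(m(t)-m(s),w)=\int_s^t\big[(S,\nabla w)-(\varphi\nabla\mu,w)\big].\tag{6}$$

The second identity in (5) follows from the first because $\rho$ is affine and $(v,\nabla\xi)=0$.

By (3) and Hölder's inequality, $S\in L^{q'}L^{r'}$. By density, (6) therefore holds for all $w\in V\cap W^{1,r}$. (If $r=\infty$, use $S\in L^1L^{3/2}$ and density in $W^{1,3}$.)

For $0<h<T$ define the truncated shifts

$$t^+=\min(t+h,T),\qquad t^-=\max(t-h,0).$$

If $g\in L^pX$ and $p<\infty$, the averages $\frac1h\int_t^{t^+}g$ and $\frac1h\int_{t^-}^tg$ have norm at most $\|g\|_{L^pX}$ and converge to $g$ in $L^pX$ as $h\to0$.

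**Step 1: kinetic energy.** Shifting the variable of integration gives the exact identity

$$
\begin{aligned}
\int_0^T\big(m(t^+)-m(t^-),v(t)\big)\,dt={}&\int_{T-h}^T(m(T),v(t))\,dt-\int_0^h(m(0),v(t))\,dt\\
&+\int_0^{T-h}\big(\rho(t+h)-\rho(t),\,v(t)\cdot v(t+h)\big)\,dt .
\end{aligned}\tag{7}
$$

Divide by $2h$ and let $h\to0$.

On the left, use (6) with $w=v(t)$. Since $q',r'\le2$, the averages of $S$ converge in $L^{q'}L^{r'}$. Those of $\varphi\nabla\mu$ converge in $L^2L^2$. The limit is thus

$$\int_0^T\big[(S,\nabla v)-(\varphi\nabla\mu,v)\big]=\frac12\int_0^T(f,\nabla|v|^2)-\int_0^T\!\!\int_\Omega\big(2\nu|\mathbb Dv|^2+\varphi v\cdot\nabla\mu\big).$$

The first two terms on the right tend to $K(T)-K(0)$, by weak continuity of $v$.

For the last term, put $g_h(t)=v(t)\cdot v(t+h)$ for $t<T-h$, and $g_h(t)=0$ otherwise. Then $g_h\to|v|^2$ in $L^1L^1$, and $\nabla g_h$ is bounded in $L^2L^2$ by (3). Hence $\nabla g_h\rightharpoonup\nabla|v|^2$ in $L^2L^2$. By (5), the last term divided by $2h$ equals

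$$\frac12\int_0^T\Big(\frac1h\int_t^{t^+}f,\ \nabla g_h(t)\Big)dt\ \longrightarrow\ \frac12\int_0^T(f,\nabla|v|^2).$$

The two terms containing $f$ cancel, and we obtain

$$K(T)-K(0)=-\int_0^T\!\!\int_\Omega\big(2\nu|\mathbb Dv|^2+\varphi v\cdot\nabla\mu\big).\tag{8}$$

**Step 2: free energy.** Put $\delta_\pm(t)=\varphi(t^\pm)-\varphi(t)$ and $W=\int_0^T(j,\nabla\mu)$. By (5),

$$\frac1h\int_0^T(\delta_\pm,\mu)\to\pm W,\qquad \Big|\int_0^T(\delta_\pm,\xi)\Big|\le h\,\|j\|_{L^2L^2}\|\nabla\xi\|_{L^2L^2}\quad(\xi\in L^2H^1).\tag{9}$$

The Dirichlet integral and $\Psi_0$ are convex, and $\partial_n\varphi=0$. So for almost every $t$,

$$E(t^\pm)-E(t)\ge(\mu(t),\delta_\pm(t))-\mathcal R_\pm(t),\qquad \mathcal R_\pm=\tfrac{\Theta_0}2\|\delta_\pm\|_2^2.\tag{10}$$

Continuity of translations and the boundedness of $\varphi$ in $H^1$ give $\nabla\delta_\pm\to0$ in $L^2L^2$. Taking $\xi=\delta_\pm$ in (9) then shows that $\int_0^T\mathcal R_\pm=o(h)$.

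Integrate (10) over $(0,T)$ and divide by $h$. The left side telescopes:

$$E(T)-\frac1h\int_0^hE\ge W+o(1),\qquad E(0)-\frac1h\int_{T-h}^TE\ge-W+o(1).$$

The function $t\mapsto E(t)$ is lower semicontinuous, because $\varphi$ is weakly continuous in $H^1$ and $\Psi\in C([-1,1])$. Hence $E(T)-E(0)\ge W$ and $E(0)-E(T)\ge-W$. That is,

$$E(T)-E(0)=W=\int_0^T\!\!\int_\Omega\big(\varphi v\cdot\nabla\mu-b|\nabla\mu|^2\big).\tag{11}$$

Adding (8) and (11) proves (4). ∎

## 3. Proof of Theorem 1 for variable $a$

Step 1 is unchanged. Following [1], put $A(s)=\int_0^s\sqrt a$ and $u=A(\varphi)$. Then

$$E=\tfrac12\|\nabla u\|_2^2+\int_\Omega\Psi(\varphi),\qquad \mu=-\sqrt a\,\Delta u+\Psi'(\varphi),\qquad\partial_nu=0.\tag{12}$$

Since $u$ is weakly continuous in $H^1$, $E(t)$ is still lower semicontinuous. Taylor's formula gives $|u(t^\pm)-u(t)-\sqrt{a(\varphi(t))}\,\delta_\pm|\le C\delta_\pm^2$. Therefore (10) holds with

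$$\mathcal R_\pm=C\int_\Omega(1+|\Delta u|)\,\delta_\pm^2 .$$

It remains to show that $\int_0^T\mathcal R_\pm=o(h)$. By Hölder's inequality, this follows from the next lemma.

**Lemma 2.** *Every weak solution satisfies $\Delta u\in L^3L^3$, $\nabla\varphi\in L^6L^6$ and $\|\delta_\pm\|_{L^3L^3}^2=o(h)$.*

*Proof.* Work at a fixed time outside a null set. Put

$$\hat\mu=\mu+\Theta_0\varphi,\qquad y=-\sqrt a\,\Delta u=\hat\mu-\Psi_0'(\varphi).$$

Let $\varphi_k$ be the truncation of $\varphi$ to $[-1+\frac1k,1-\frac1k]$, and let $y_k=\hat\mu-\Psi_0'(\varphi_k)\in H^1$. Then $y_k\to y$ in $L^2$. Since $\Psi_0''\ge0$, we have $\nabla u\cdot\nabla y_k\le\nabla u\cdot\nabla\hat\mu$. With $\Gamma_\ell(s)=\int_0^s\min(|\sigma|,\ell)\,d\sigma$, integration by parts gives

$$\int_\Omega\frac{y}{\sqrt a}\,\Gamma_\ell(y_k)=\int_\Omega\Gamma_\ell'(y_k)\,\nabla u\cdot\nabla y_k\le\|\min(|y_k|,\ell)\|_3\,\|\nabla u\|_6\,\|\nabla\hat\mu\|_2 .$$

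Let $k\to\infty$ and use $s\Gamma_\ell(s)\ge\frac12\min(|s|,\ell)^3$. Cancelling one factor and letting $\ell\to\infty$ yields

$$\|y\|_3^2\le C\|\nabla u\|_6\|\nabla\hat\mu\|_2<\infty .$$

As $u$ is bounded, the Gagliardo–Nirenberg inequality and $W^{2,3}$ regularity for the Neumann Laplacian give

$$\|\nabla u\|_6^2\le C\|u\|_\infty\|u\|_{W^{2,3}}\le C(1+\|y\|_3).$$

Together these imply $\|y\|_3^3+\|\nabla u\|_6^6\le C(1+\|\nabla\hat\mu\|_2^2)$. The right side is integrable in time, which proves the first two claims.

Now let $I$ be the interval on which $t^\pm=t\pm h$. Taking $\xi=\mathbf 1_I|\delta_\pm|\delta_\pm$ in (9) gives

$$\|\delta_\pm\|^2_{L^3(I\times\Omega)}\le2h\,\|j\|_{L^2L^2}\|\nabla\delta_\pm\|_{L^6(I\times\Omega)}=o(h),$$

by continuity of translations in $L^6$. On the remaining interval $I^c$, of length $h$, (5) gives uniformly in $t$

$$\|\delta_\pm(t)\|_3^3\le2\|\delta_\pm(t)\|_2^2\le2h^{1/2}\|j\|_{L^2(I^c\times\Omega)}\|\nabla\delta_\pm(t)\|_2=o(h^{1/2}).$$

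So both intervals contribute $o(h^{3/2})$ to $\|\delta_\pm\|_{L^3L^3}^3$. ∎

This completes the proof of Theorem 1.

**Remark.** The proof of (11) uses neither (3) nor the momentum equation. With $v=0$, it gives the energy equality for all weak solutions of the three-dimensional Cahn–Hilliard equation with variable $a$, without any convexity condition on the gradient energy. In two dimensions this was proved in [6].

## 4. Lions' condition

The solutions with constant $a,b$ considered in [8] satisfy $\mathcal E(t)\le\mathcal E(0)$. By [2, Theorem 1.3] they also satisfy, for $0<\tau<T$,

$$\partial_t\varphi\in L^2(\tau,T;H^1),\qquad\mu\in L^\infty(\tau,T;H^1)\cap L^2(\tau,T;H^3).\tag{13}$$

These facts are used only in the following corollary.

**Corollary 3.** *Let a weak solution satisfy (13) and $\mathcal E(t)\le\mathcal E(0)$ for all $t$. If $v\in L^4(\tau,T;L^4)$ for all $0<\tau<T$, then (4) holds.*

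*Proof.* Repeat Step 1 on $[\tau,T]$. There $\nabla\mu\in L^\infty L^2\cap L^2L^\infty\subset L^4L^4$. Hence $f\in L^4L^4$ and $S\in L^2L^2$, and the left side of (7) is treated as before with $q=r=2$.

In the last term of (7), the difference quotients of $\rho$ converge to $\partial_t\rho$ in $L^2L^2$, and $g_h\to|v|^2$ in $L^2L^2$. Moreover $(\partial_t\rho,|v|^2)=(f,\nabla|v|^2)$ for almost every $t$. This follows from (5) by density, since $|v(t)|^2\in W^{1,3/2}\subset L^2$ and $f(t)\in L^4$.

Thus (8), and with it (4), holds on $[\tau,T]$. Finally, $\mathcal E$ is lower semicontinuous and $\mathcal E(\tau)\le\mathcal E(0)$, so $\mathcal E(\tau)\to\mathcal E(0)$ as $\tau\to0$. ∎

By interpolation with $L^\infty L^2\cap L^2L^6$, this includes the Serrin and Shinbrot classes.

## 5. Lyapunov stability

Now let $a,b\in C^2([-1,1])$, with $a$ analytic in $(-1,1)$. Let $\mathcal V$ be the set of $\psi\in H^1$ with $|\psi|\le1$ and a prescribed mean in $(-1,1)$. Let $\varphi_*$ be an $H^1$-local minimizer of $E$ on $\mathcal V$. We write $H_N^k$ for the domain of $N^{k/2}$, where $N=1-\Delta$ with Neumann conditions.

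**Theorem 4** ([8, Theorem 2.2]). *For all $M,\epsilon>0$ there is $\eta\in(0,1)$ with the following property. Suppose that $v_0\in V$ and $\varphi_0\in\mathcal V\cap H_N^2$ satisfy*

$$\|v_0\|_{H^1},\ \|\mu(\varphi_0)\|_{H^1}\le M,\qquad\|v_0\|_2,\ \|\varphi_0-\varphi_*\|_{H^2}\le\eta .$$

*Then (1) has a unique solution on $[0,\infty)$ with these data, with $p$ of mean zero, such that*

$$
\begin{aligned}
&v\in BC(V)\cap L^2_{\rm uloc}H^2\cap H^1_{\rm uloc}H,\qquad p\in L^2_{\rm uloc}H^1,\qquad\varphi\in L^\infty H^3,\\
&\partial_t\varphi\in L^\infty(H^1)'\cap L^2_{\rm uloc}H^1,\qquad\mu\in L^\infty H^1\cap L^2_{\rm uloc}H^3 .
\end{aligned}\tag{14}
$$

*It satisfies $\|\varphi(t)-\varphi_*\|_{H^2}\le\epsilon$ for all $t\ge0$.*

Like [8], we use two facts about the stationary problem, from [6, Lemma 10.1, Proposition 3.2, Theorem 1.1]:

* $\varphi_*\in H_N^3$ and $\|\varphi_*\|_\infty<1$.
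* There is $\theta\in(0,\frac12)$ such that all $\varphi\in\mathcal V\cap H^2_N$ close to $\varphi_*$ in $H^2$ satisfy the Łojasiewicz–Simon inequality
$$|E(\varphi)-E(\varphi_*)|^{1-\theta}\le C\|\mu(\varphi)-\overline{\mu(\varphi)}\|_2,\tag{15}$$
where the bar denotes the mean.

The way we use (15) follows [12, 10, 6, 8]. The simplification lies in the local theory. In the variable $u=A(\varphi)$ the boundary conditions are linear. A single contraction argument, using a strong and a weak norm in Kato's manner, then replaces the semi-Galerkin scheme, the higher-order energy functionals and the separate uniqueness proof.

### 5.1 Reformulation

Let $u_*=A(\varphi_*)$ and $U_\omega=\{u\in H_N^2:\|u-u_*\|_{H^2}\le\omega\}$. Take $\omega$ so small that for $u\in U_{2\omega}$:

* $|\varphi|$ is uniformly less than $1$;
* if $\varphi\in\mathcal V$, then (15) holds and $E(\varphi)\ge E(\varphi_*)$.

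On this set, $\varphi,a,\rho,\nu,\Psi'$ are smooth functions of $u$, and $b$ is $C^2$. The change of variables $\varphi\leftrightarrow u$ is bi-Lipschitz in $H^2$ and preserves $H^3$ bounds. Elliptic regularity in (12) gives

$$\|u\|_{H^3}\le C(1+\|\nabla\mu\|_2)\qquad(u\in U_{2\omega}).\tag{16}$$

By (12), the Neumann conditions become $\partial_nu=\partial_n\Delta u=0$. Let $\mathbb P$ be the Leray projection and $z=(v,u)$. Since $\partial_t\rho+\operatorname{div}f=0$, system (1) becomes $\mathcal L_uz=F(z)$, where

$$
\begin{aligned}
\mathcal L_{\tilde u}z&=\Big(\mathbb P\big[\rho(\tilde u)\partial_tv-\operatorname{div}(2\nu(\tilde u)\mathbb Dv)\big],\ \ \partial_tu+(ab)(\tilde u)\Delta^2u\Big),\\
F_1(z)&=-\mathbb P\big[(f\cdot\nabla)v+\varphi\nabla\mu\big],\\
F_2(z)&=-v\cdot\nabla u+\sqrt a\operatorname{div}(b\nabla\mu)+ab\,\Delta^2u .
\end{aligned}
$$

Set

$$Z_0=H\times H^1,\qquad Z=V\times H_N^3,\qquad Z_1=(V\cap H^2)\times H_N^5,\qquad X_T=H^1Z_0\cap L^2Z_1 .$$

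Then $X_T\subset C([0,T];Z)$, and we include $\sup_t\|z\|_Z$ in its norm.

While $u\in U_{2\omega}$, solutions in the class (14) on $[0,T]$ are exactly the solutions in $X_T$. Indeed, $H^3$ is an algebra, so (12) makes $\mu\in L^2H^3$ equivalent to $u\in L^2H^5$. The equations then bound $\nabla p$ in $L^2L^2$ and $\partial_t\varphi$ in $L^\infty(H^1)'$ in terms of $\|z\|_{X_T}$.

### 5.2 Local solutions

**Lemma 5.** *Fix $\omega$ sufficiently small. For each $M_1$ there are $T,R>0$ such that every $z_0\in Z$ with $\|z_0\|_Z\le M_1$ and $u_0\in U_\omega$ generates a solution with $\|z\|_{X_T}\le R$ and $u(t)\in U_{2\omega}$. Two solutions in $X_T$ with such an initial value agree near $t=0$.*

*Proof. Linear problem.* The problem $\mathcal L_{u_*}z=G$, $z(0)=z_0$ is uniquely solvable, and uniformly for $T\le1$,

$$\|z\|_{X_T}\le C_0\big(\|z_0\|_Z+\|G\|_{L^2Z_0}\big).\tag{17}$$

To see this, note that its coefficients are positive, Lipschitz and independent of time.

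For $v$, apply the spectral theorem in $H$ with inner product $(\rho\,\cdot,\cdot)$ to the form $(2\nu\,\mathbb Dv,\mathbb Dw)$ on $V$. The associated operator has domain $V\cap H^2$ by ordinary Stokes regularity: if $v\in V$, $p\in L^2$ and $-\operatorname{div}(2\nu\,\mathbb Dv)+\nabla p\in L^2$, then $-\Delta v+\nabla(p/\nu)\in L^2$.

For $u$, apply Lions' theorem on linear parabolic equations in the triple $H^5_N\subset H_N^3\subset H^1$. Its hypothesis is the Gårding inequality

$$(ab\,\Delta^2u,N^2u)_{H^1}\ge c\|u\|_{H^5}^2-C\|u\|_{H^4}\|u\|_{H^5}\ge\tfrac c2\|u\|_{H^5}^2-C\|u\|_{H^3}^2 .$$

If $\tilde u(t)\in U_{2\omega}$, the coefficients of $\mathcal L_{\tilde u}-\mathcal L_{u_*}$ are $O(\omega)$ in $L^\infty W^{1,6}$. This operator therefore has norm $O(\omega)$ from $X_T$ to $L^2Z_0$. For small $\omega$, a Neumann series gives unique solvability and (17) for $\mathcal L_{\tilde u}$, after doubling $C_0$.

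*Nonlinear terms.* The fourth derivatives in $F_2$ cancel. Apart from $\mathbb P$, each $F_i$ is a sum of terms $\gamma(u)P$ with $\gamma\in C^1$. The monomials $P$ are:

* in $F_1$: $v\,\partial v$, $Q\,\partial v$ and $Q$, where $Q\in\{\partial^3u,\ \partial u\,\partial^2u,\ \partial u\}$;
* in $F_2$: $v\,\partial u$, $\partial u\,\partial^3u$, $(\partial^2u)^2$, $(\partial u)^2\partial^2u$, $\partial^2u$ and $(\partial u)^2$.

Let $\|z_i\|_{X_T}\le R$ and $u_i(t)\in U_{2\omega}$ for $i=1,2$. In this proof, $\delta$ denotes the difference of a quantity at $z_1$ and $z_2$. Put $\Lambda=1+\sum_i(\|v_i\|_{W^{1,4}}+\|u_i\|_{W^{4,4}})$. Interpolation between $Z$ and $Z_1$ gives

$$\Lambda\le C_R\Big(1+\sum_i\|z_i\|_{Z_1}\Big)^{7/8},\qquad\text{so}\qquad\|\Lambda\|_{L^2(0,T)}\le C_RT^{1/16}.$$

Sobolev embedding gives $\|v_i\|_\infty+\|Q_i\|_\infty\le C_R\Lambda$ and $\|\delta Q\|_4\le C_R\|\delta u\|_{H^4}$. We apply Hölder's inequality and the product rules $H^2\cdot H^1\subset H^1$ and $H^1\cdot H^1\subset L^2$ to each monomial. This yields

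$$
\begin{aligned}
\|F(z_i)\|_{Z_0}&\le C_R\Lambda,\\
\|\delta F_1\|_2&\le C_R\Lambda\,(\|\delta v\|_{H^1}+\|\delta u\|_{H^4}),\\
\|\delta F_2\|_2&\le C_R(\|\delta v\|_2+\|\delta u\|_{H^3}).
\end{aligned}\tag{18}
$$

*Fixed point.* Take any $R\ge C_0(M_1+1)$ and let $\mathcal B=\{z:\ z(0)=z_0,\ \|z\|_{X_T}\le R\}$. This set is nonempty by (17). By weak compactness, it is complete for the weaker norm

$$|z|_T=\|v\|_{L^\infty L^2\cap L^2H^1}+\|u\|_{L^\infty H^2\cap L^2H^4}.$$

For small $T$, every $z\in\mathcal B$ satisfies $\|u(t)-u_0\|_{H^2}\le CRT^{1/4}\le\omega$ and $\|F(z)\|_{L^2Z_0}\le1$. By (17), the solution $\hat z$ of $\mathcal L_u\hat z=F(z)$, $\hat z(0)=z_0$ lies in $\mathcal B$.

For $z_1,z_2\in\mathcal B$, the difference $(w,y)=\hat z_1-\hat z_2$ vanishes at $t=0$ and solves

$$\mathcal L_{u_1}(w,y)=G:=\delta F-(\mathcal L_{u_1}-\mathcal L_{u_2})\hat z_2 .$$

The two components of the last term have $L^2(\Omega)$ norms at most

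$$C\|\delta u\|_{H^2}\big(\|\partial_t\hat v_2\|_2+\|\hat v_2\|_{H^2}\big)\qquad\text{and}\qquad C\|\delta u\|_{H^2}\|\hat u_2\|_{H^4}.$$

Also $\|\hat u_2\|_{L^4H^4}\le CR$ and $\|\delta u\|_{L^4H^3}\le C|\delta z|_T$. With (18), we obtain

$$\|G_1\|_{L^1L^2}+\|G_2\|_{L^2L^2}\le C_RT^{1/16}|\delta z|_T .$$

Test the two equations with $w$ and $y+\Delta^2y$ respectively. The only term in which a coefficient is differentiated is

$$\tfrac12\big(\partial_t\rho(u_1),|w|^2\big)\le C\|\partial_tu_1\|_{H^1}\|w\|_2\|\nabla w\|_2 .$$

The inequalities of Korn, Young and Gronwall give

$$|\hat z_1-\hat z_2|_T\le C_R\big(\|G_1\|_{L^1L^2}+\|G_2\|_{L^2L^2}\big)\le C_RT^{1/16}|z_1-z_2|_T .$$

So $z\mapsto\hat z$ is a contraction for small $T=T(R)$, which proves existence. Any two solutions lie in a common $\mathcal B$ once $R$ is increased and $T$ decreased. This proves local uniqueness. ∎

### 5.3 Proof of Theorem 4

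By (16) and Korn's inequality, we can choose $M_1=M_1(M)$ that bounds the $Z$ norm of the initial datum, and of every state with $u\in U_{2\omega}$ and $\mathcal D\le1$. Take $T$ and $R$ from Lemma 5. Put $e=\mathcal E-E(\varphi_*)$. For small $\eta$, we have $u_0\in U_\omega$ and $e(0)\le C\eta\le\min(1,T/2)$.

Suppose the solution has been constructed on $[0,t_n+T]$, with $u\in U_{2\omega}$ and $\|z\|_Z\le R$ there. Lemma 5 provides this for $t_0=0$.

On this interval the mean of $\varphi$ is conserved, so $0\le K\le e$. Theorem 1 with $(q,r)=(2,3)$ gives $e'=-\mathcal D$. Since $K\le1$ and $\theta<\frac12$, (15) implies $e^{1-\theta}\le C\sqrt{\mathcal D}$. Therefore $-(e^\theta)'\ge c\sqrt{\mathcal D}$ while $e>0$, and $\mathcal D=0$ after $e$ vanishes. By (5),

$$\|\varphi(t)-\varphi_0\|_{(H^1)'}\le\int_0^t\|j\|_2\le C\int_0^t\sqrt{\mathcal D}\le C\eta^\theta .$$

Interpolating with the $H^3$ bound, we find

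$$\|\varphi(t)-\varphi_*\|_{H^2}\le\eta+C_R\,\eta^{\theta/4}.$$

Choose $\eta$, independently of $n$, so that the right side is at most $\epsilon$ and forces $u(t)\in U_\omega$.

Since $\int\mathcal D\,dt\le e(0)\le T/2$, there is $t_{n+1}\in[t_n+T/2,\,t_n+T]$ with $\mathcal D(t_{n+1})\le1$. Lemma 5 applies at $t_{n+1}$ with the same $T$ and $R$, which closes the induction.

Each step advances by at least $T/2$ and has $X_T$ norm at most $R$. The solution is therefore global and satisfies (14).

Any other solution in the class (14) has $\varphi$ continuous in $H^2$. It therefore stays in $U_{2\omega}$ for a short time after any time at which the two solutions agree. The local uniqueness in Lemma 5 then shows that they agree for all time. ∎
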